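\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathcal I}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\rKh}{\widetilde{\operatorname{Kh}}}
\newcommand{\rC}{\widetilde C}
\newcommand{\rA}{\widetilde A}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}
\title[Positive and homogeneously adequate links]{Khovanov homology of positive and homogeneously adequate links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
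We determine the reduced and unreduced integral Khovanov homology of every nonsplit positive link in homological grading two, removing the fiberedness hypothesis from a theorem of Cheng. More generally, we express the whole third extreme quantum grading of the reduced homology of a nonsplit semi-adequate link through the twisted cohomology of its interlacement graph. For fibered positive links we also determine the reduced homology in homological grading three. Finally, we prove Shumakovitch's $2$-torsion conjecture for homogeneously adequate links, a class containing all semi-adequate links and all homogeneous links.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A link is \emph{positive} if some oriented diagram of it has no negative crossing. The Khovanov homology of a nonsplit positive link is known in homological gradings zero and one \cite{Kho03,KMMS,Man}. Cheng \cite{Cheng} recently computed grading two for the positive links that are fibered, and found that the rank of the reduced group is the number $p(L)$ of prime factors. We remove the fiberedness hypothesis. In the reduced theory we also replace positivity by semi-adequacy.

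These low gradings bear on a conjecture of Shumakovitch \cite[Conjecture~1]{Shu}: the integral Khovanov homology of a link has an element of order two, unless the link is built from unknots and Hopf links by connected sums and split unions. The known cases include alternating links \cite{Shu}, semi-adequate links whose reduced state graph has a cycle \cite{AP,PS}, and knots of unknotting number one \cite{GW}. Cheng's computation completed the case of semi-adequate knots \cite[Theorem~1.8]{Cheng}. We prove the conjecture for the larger class of homogeneously adequate links.

We write $\Kh^{i,j}$ and $\rKh^{i,j}$ for unreduced and reduced even Khovanov homology in homological grading $i$ and quantum grading $j$. The symbol $\{d\}$ shifts quantum grading up by $d$, and $\F=\F_2$. Our theorems on $\rKh$ hold for every choice of marked point.

\subsection{Khovanov homology}
The \emph{state graph} of a resolution has the circles as vertices and the crossings as edges. A diagram $D$ is \emph{$0$-adequate} if the state graph $G$ of its all-$0$ resolution is loopless. A link is \emph{semi-adequate} if it or its mirror has such a diagram. Positive diagrams are $0$-adequate, with $G$ the Seifert graph.

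A \emph{bundle} is a maximal family of parallel edges of $G$, and the \emph{reduced graph} $G'$ has one edge for each bundle. The vertices of the \emph{interlacement graph} $\I_D$ are the bundles with at least two crossings. Two of them, $e$ and $f$, are joined when the pattern $e,f,e,f$ occurs around a common circle. This graph is used in \cite{Cheng}, and is the intertwining graph of Stoimenow \cite{Sto11}. If $D$ has $n_+$ positive crossings, $n_-$ negative crossings, and $s$ circles in its all-$0$ resolution, put
\[
a=n_+-2n_--s+1,\qquad \beta=b_1(G'),\qquad b_0=b_0(\I_D),\qquad b_1=b_1(\I_D).
\]
For a connected positive diagram of $L$ we have $a=1-\chi(L)$.

\begin{theorem}\label{thm:positive}
Let $D$ be a connected positive diagram of a link $L$. Over any commutative ring $R$,
\[
\rKh^2(L;R)\cong R^{\binom{\beta+1}2+b_0}\{a+4\},\qquad
\rKh^{3,a+4}(L;R)\cong R^{b_1},
\]
and $\rKh^{i,a+4}(L;R)=0$ for $i\ne2,3$.
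\end{theorem}

Since $\beta$ is the rank of $\rKh^1$, both $b_0$ and $b_1$ are invariants of a positive link. The link is fibered exactly when $\beta=0$ \cite[proof of Corollary~1]{Sto05}, and then $b_0=p(L)$ \cite[Lemma~2.2]{Cheng}. So the first formula contains \cite[Theorem~1.1]{Cheng}. The rest of quantum grading $a+4$ was determined in \cite[Proposition~4.9]{Cheng} for positive braids.

For a general $0$-adequate diagram, the edges of $\I_D$ carry signs, and a component of $\I_D$ may be \emph{nonorientable}; see Subsection~\ref{sub:interlace}. Let $\omega$ be the number of nonorientable components, and $\tau$ the number of triangles in $G'$. Both vanish for positive diagrams.

\begin{theorem}\label{thm:adequate}
Let $D$ be a connected $0$-adequate diagram of a link $L$. Then
\[
\rKh^{r-n_-,\,a+4}(L;\Z)\cong
\begin{cases}
\Z^{\binom{\beta+1}2-\tau+b_0-\omega},&r=2,\\
\Z^{b_1-\omega}\oplus(\Z/2)^{\omega},&r=3,\\
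0,&\text{otherwise}.
\end{cases}
\]
Moreover, $\rKh^{2-n_-}(L;\Z)$ is supported in quantum grading $a+4$.
\end{theorem}

Taking Euler characteristics recovers the formula of Dasbach--Lin \cite{DL} and Stoimenow \cite{Sto11} for the third coefficient of the Jones polynomial. The two quantum gradings below $a+4$ are computed in \cite{Man}.

For the unreduced groups, let $\ell(L)$ be the number of ways to divide the components of $L$ into two unordered sublinks whose linking number is one.

\begin{theorem}\label{thm:unreduced}
Let $D$ be a connected positive diagram of a link $L$. Then
\[
\Kh^2(L;\Z)\cong
\bigl(\Z^{\binom\beta2+b_0}\oplus(\Z/2)^\beta\bigr)\{a+3\}
\oplus\Z^{\beta+\ell(L)}\{a+5\},
\]
and the full torsion subgroup of $\Kh^3(L;\Z)$ is
$(\Z/2)^{\binom\beta2+b_0-\ell(L)}\{a+5\}$.
\end{theorem}

The summand $(\Z/2)^\beta$ is due to \cite{PS,KMMS}. For $\beta=0$ the first formula is \cite[Theorem~1.2]{Cheng}. In that case Cheng also counted the cyclic summands of even order in $\Kh^3$. Theorem~\ref{thm:unreduced} shows that they have order exactly two and that there is no odd torsion. For fibered links we can go one homological grading further.

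\begin{theorem}\label{thm:three}
Let $D$ be a positive diagram of a fibered link $L$. Then
\[
\rKh^3(L;\Z)\cong\Z^{b_1}\{a+4\}\oplus\Z^{p(L)-\ell(L)}\{a+6\}.
\]
\end{theorem}

\subsection{Khovanov torsion}
A \emph{state} assigns a type of resolution, $0$ or $1$, to each crossing. It is \emph{adequate} if its state graph is loopless, and \emph{homogeneous} if the edges in each block of that graph have a single type. A link is \emph{homogeneously adequate} if some diagram of it has a state with both properties \cite{Oza}. Constant states give the semi-adequate links. Seifert states give Cromwell's homogeneous links \cite{Cro}, which include the closures of homogeneous braids.

\begin{theorem}\label{thm:torsion}
Let $L$ be a homogeneously adequate link. Then $\Kh(L;\Z)$ has no $2$-torsion if and only if $L$ is obtained from unknots and Hopf links by connected sums and split unions.
\end{theorem}

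In particular, every nontrivial homogeneous knot has $2$-torsion. Example~\ref{ex:braid} gives such a knot that is not semi-adequate. We do not settle the conjecture for arbitrary links, and we do not extend the knot Floer results of \cite{Cheng}.

\subsection{Proof strategy}
For Theorem~\ref{thm:adequate} we filter the cube of resolutions by the rank, in the graph $G$, of the set of $1$-resolved crossings. In quantum grading $a+4$ only ranks zero, one and two occur. The first page has two rows. One depends only on $G'$, and the other is the twisted cochain complex of $\I_D$.

The unreduced complex is the cone of $2\Phi$, where $\Phi$ is the linear term of Bar-Natan's deformation. To find torsion it is therefore enough to show that $\Phi$ is nonzero on homology. A homogeneously adequate state can lie in the interior of the cube, where extremal arguments do not apply directly. We show that the top diagonal of the homology of each all-$0$ piece of the state embeds in the homology of the whole link, and that this embedding detects $\Phi$. This extends a theorem of Kindred \cite{Kin}, who obtained nonzero classes supported on the state itself.

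\subsection*{Organization}
Section~\ref{sec:topology} collects facts about adequate states, and Section~\ref{sec:review} sets up the complexes. Theorems~\ref{thm:positive} and~\ref{thm:adequate} are proved in Section~\ref{sec:reduced}, Theorems~\ref{thm:unreduced} and~\ref{thm:three} in Section~\ref{sec:unreduced}, and Theorem~\ref{thm:torsion} in Section~\ref{sec:torsion}.

\section{Topology of adequate states}\label{sec:topology}

Diagrams lie in $S^2$. In a resolution, we record each crossing by an arc with endpoints on the circles.

\subsection{Interlacement and prime diagrams}\label{sub:interlace}
Fix an adequate state $\sigma$. Its state graph $G_\sigma$, reduced graph $G'_\sigma$ and interlacement graph $\I_\sigma$ are defined as for the all-$0$ state.

The two circles of a bundle $e=uv$ cobound an annulus containing the arcs of $e$. A nonempty set $S\subseteq e$ cuts this annulus into $|S|$ disks. We call their boundaries the \emph{sectors} of $S$. They are the circles that replace $u$ and $v$ when the resolutions at $S$ are changed.

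The \emph{gaps} of a set of arcs ending on $u$ are the intervals into which their endpoints cut $u$. Two disjoint such sets \emph{interlace} if they contain arcs $x,x'$ and $y,y'$, respectively, in the cyclic order $x,y,x',y'$. Two nonempty sets fail to interlace exactly when each lies in a single gap of the other. Interlacing bundles $uv$ and $uw$ lie on opposite sides of $u$, since otherwise $w$ would lie in one of the disks cut out by $uv$.

An \emph{orientation} of $e=uv$ is a choice of orientations of $u$ and $v$ that are parallel in the annulus. It orders $e$ cyclically. Orient all bundles arbitrarily. For interlacing bundles put $\varepsilon(e,f)=1$ if they orient their common circle in the same way, and $\varepsilon(e,f)=-1$ otherwise. A component of $\I_\sigma$ is \emph{orientable} if its bundles can be oriented so that all its signs are $1$. For a positive diagram, the Seifert orientations show that every component is orientable. If $D$ is $0$-adequate and $G'$ is a tree, we can orient the circles so that adjacent ones are parallel, and this makes $D$ positive.

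A connected diagram is \emph{prime} if no simple closed curve meets it in two points and has crossings on both sides. Such a curve would cross one state circle twice. It would exhibit $D$ as a connected sum, $G_\sigma$ as a one-point union, and $\I_\sigma$ as a disjoint union. The next two lemmas are adapted from \cite[Lemma~2.1 and Corollary~5.3]{Cheng}.

\begin{lemma}\label{lem:prime}
Let $\sigma$ be an adequate state of a prime diagram, with $G'_\sigma$ a tree. Then the bundles at any circle $u$ form a connected graph under interlacement. In particular, if there are at least two bundles, then each has at least two crossings and $\I_\sigma$ is connected.
\end{lemma}

\begin{proof}
Group the arcs at $u$ into classes according to the components of this graph, and suppose there are at least two classes. Let $A$ be a class and $f$ a bundle at $u$ outside it. Each bundle of $A$ lies in one gap of $f$, and interlacing bundles lie in the same gap. So $A$ lies in one gap of $f$, and $f$ lies in one gap of $A$. Repeating the argument, every other class lies in one gap of $A$.

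Choose $A$ and a gap of $A$ containing another class $B$, so that this gap contains as few endpoints as possible. By minimality, only one gap of $B$ contains endpoints. Thus $B$ occupies an interval of $u$. This interval and the branches of the tree attached to it are joined to the rest of the diagram by just two edges, contradicting primeness.
\end{proof}

Let $\eta(D)$ be the number of isolated vertices of $\I_D$ that have exactly two crossings.

\begin{lemma}\label{lem:hopf}
If $D$ is a connected positive diagram of $L$ and $G'$ is a tree, then $\ell(L)\le\eta(D)$.
\end{lemma}

\begin{proof}
A division counted by $\ell(L)$ is a two-coloring of $L$ with exactly two bichromatic crossings $x,y$. These crossings determine the division because $D$ is connected. A Seifert circle changes color exactly at bichromatic crossings. So $x$ and $y$ join the same circles $u,v$, and all other circles have one color. In each sector of $\{x,y\}$, the arcs of $u$ and $v$ have different colors. Hence $\{x,y\}$ is a whole bundle. A bundle from $u$ or $v$ to a third circle $w$ ends in the gap having the color of $w$, so it does not interlace $\{x,y\}$.
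\end{proof}

\subsection{Resolutions of rank two}
For a set $S$ of crossings of any diagram $D$, let $D_S$ be the resolution that is $1$ exactly at $S$. Let $k(S)$ be its number of circles. The number of merges on any monotone path from $D_\varnothing$ to $D_S$ is
\[
\nu(S)=\tfrac12\bigl(s+|S|-k(S)\bigr).
\]
Let $\rk S$ be the size of a maximal forest in $S\subseteq E(G)$. Changing such a forest first shows that $\nu(S)\ge\rk S$.

\begin{lemma}\label{lem:ranktwo}
Let $D$ be $0$-adequate and $\rk S\le2$. If $S$ is the union of interlacing subsets of two bundles, then $\nu(S)\ge3$. Otherwise $\nu(S)=\rk S$. Two bundles in a triangle of $G'$ never interlace.
\end{lemma}

\begin{proof}
A nonempty subset of a bundle has $k(S)=s-2+|S|$, so $\nu(S)=1$. Suppose $\rk S=2$. Choose a bundle $e=uv$ meeting $S$, and change $S\cap e$ first.

If $uvw$ is a triangle, then $w$ lies in the annulus of $e$, and hence in one of the disks cut out by $e$. This proves the last assertion. It also shows that if $S$ lies in this triangle, all its remaining arcs join the same two circles. The same is true if $S\subseteq e\cup f$ and either $f$ has no circle in common with $e$, or $S\cap f$ lies in one gap of $S\cap e$. In these cases there is exactly one further merge. In the remaining case $S\cap f$ joins a third circle to two different sectors, which gives at least two further merges.
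\end{proof}

\section{A review of Khovanov homology}\label{sec:review}

The results of this section are known. We include short proofs in the gradings that we use.

\subsection{The reduced and unreduced complexes}
To a resolution, Khovanov \cite{Kho00} assigns the algebra $R[X_C]/(X_C^2)$, with one variable for each circle $C$. A merge identifies two variables. A split of $C$ into $C',C''$ sends $X_C$ to $X_{C'}$ and multiplies by $X_{C'}+X_{C''}$. Setting the variable $X_*$ of the marked circle to zero gives the reduced algebra $\rA(D_S)$. The reduced complex is
\[
\rC(D)=\bigoplus_S\,[S]\otimes\rA(D_S),\qquad d=\sum_x x\wedge d_x .
\]
Here $[S]=[x_1\cdots x_r]$ is the exterior product of the crossings in $S$, and $d_x$ is the merge or split at $x$. The unreduced complex $C(D)$ is defined in the same way.

In a monomial, a circle is \emph{labelled} $X$ if its variable occurs, and $1$ otherwise. A reduced generator with $t$ unmarked circles labelled $1$ has \emph{degree} $r=|S|$ and \emph{level} $m=\nu(S)+t$. Its usual gradings are $i=r-n_-$ and $j=a+2m$. We write
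\[
H^r_m(D;R)=\rKh^{r-n_-,\,a+2m}(D;R),
\]
which does not depend on an orientation of $D$.

\subsection{The skein sequence and the top diagonal}
Let $D-x$ and $D/x$ be the $0$- and $1$-resolutions of a crossing $x$. Put $\epsilon=0$ if $x$ is a loop of $G$, and $\epsilon=1$ otherwise. The sets containing $x$ span a subcomplex, giving the exact sequence
\begin{equation}\label{eq:skein}
H^{r-1}_{m-\epsilon}(D/x)\to H^r_m(D)\to H^r_m(D-x)\xrightarrow{d_x}H^r_{m-\epsilon}(D/x).
\end{equation}

\begin{lemma}\label{lem:nugatory}
Let $D$ be connected. If $D-x$ is disconnected, then $H^r_m(D)\cong H^r_m(D/x)$. If $D/x$ is disconnected, then $H^r_m(D)\cong H^{r-1}_{m-1}(D-x)$.
\end{lemma}

\begin{proof}
Let $M$ be the reduced complex of the disconnected diagram. The variables $X',X''$ of the two strands at $x$ act on $M$ by chain maps that lower the level by one. The complex of the connected resolution is $M/(X'-X'')$, with levels lowered by one.

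In the first case $d_x$ is the quotient map, with kernel $(X'-X'')M\cong M/(X'+X'')$. In the second case $x$ is a loop, and $d_x$ is injective with cokernel $M/(X'+X'')$. Now $M$ is the tensor product of the complexes of its two pieces. Multiplication by $(-1)^m$ on one factor is a chain automorphism that exchanges $(X'+X'')M$ and $(X'-X'')M$. This gives both isomorphisms.
\end{proof}

The following bound is usually deduced from the spanning tree model \cite{Weh,CK}.

\begin{lemma}\label{lem:diagonal}
If $D$ is connected, then $H^r_m(D;R)=0$ for $m>r$, and $H^r_r(D;\Z)$ is free.
\end{lemma}

\begin{proof}
If $s=1$, then $t\le k(S)-1\le r$, so every generator satisfies
\begin{equation}\label{eq:onecircle}
m=\tfrac12\bigl(1+r-k(S)\bigr)+t\le\tfrac12\bigl(r+k(S)-1\bigr)\le r.
\end{equation}
Otherwise choose a crossing $x$ that is not a loop, and induct on the number of crossings. Use \eqref{eq:skein} if $D-x$ is connected, and Lemma~\ref{lem:nugatory} if it is not. Finally, $p$-torsion in $H^r_r(D;\Z)$ would give a nonzero class in $H^{r-1}_r(D;\F_p)$.
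\end{proof}

We call $\bigoplus_rH^r_r(D)$ the \emph{top diagonal} of $D$.

\subsection{Bar-Natan's deformation}\label{sub:bn}
Bar-Natan's theory \cite{BN} uses the algebra $\Z[h,Y]/(Y^2-hY)$, with coproduct
\[
\Delta(1)=1\otimes Y+Y\otimes1-h\,1\otimes1,\qquad\Delta(Y)=Y\otimes Y.
\]
Its reduced complex, the quotient by $Y_*$, is $\rC(D)[h]$ with differential $d+h\Phi$. Here $\Phi$ is a sum of edge maps. It anticommutes with $d$ and raises both degree and level by one. We also write $\Phi$ for the induced map on homology. For the next two lemmas, compare \cite{Naot}, \cite[Proposition~9.3]{KWZ} and \cite{Shu}.

\begin{lemma}\label{lem:cone}
Over any $R$ there is a long exact sequence
\[
\rKh^{i-1,j-1}\xrightarrow{2\Phi}\rKh^{i,j+1}\to\Kh^{i,j}\to\rKh^{i,j-1}\xrightarrow{2\Phi}\rKh^{i+1,j+1}.
\]
In particular, the graded dimension of $\rKh(L;\F)$ is independent of the mark.
\end{lemma}

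\begin{proof}
Over $R'=R[\theta]/(\theta^2)$, the substitution $h=2\theta$, $Y=X+\theta$ identifies Bar-Natan's product and coproduct with Khovanov's. So $(\rC\otimes R',\,d+2\theta\Phi)$ is isomorphic to $(C\otimes R')/(X_*+\theta)\cong C$. The subcomplex $\theta\rC$ gives the sequence.
\end{proof}

\begin{lemma}\label{lem:criterion}
If $\Kh(L;\Z)$ has no $2$-torsion, then $\Phi=0$ on $\rKh(L;\F)$ for every mark. A connected sum or split union has no $2$-torsion in $\Kh$ if and only if neither factor has any.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cone},
\[
\dim\Kh(L;\Q)\le2\dim\rKh(L;\Q)\le2\dim\rKh(L;\F)=\dim\Kh(L;\F).
\]
There is no $2$-torsion exactly when both inequalities are equalities. This means that $\Phi=0$ over $\Q$ and that $\rKh(L;\Z)$ has no $2$-torsion. In that case $\Phi$ vanishes on the free module $\rKh(L;\Z_{(2)})$, and hence on its reduction $\rKh(L;\F)$.

Mark a connected sum at the summing point. Its reduced complex is the tensor product of those of the factors, with $\Phi=\Phi\otimes1+1\otimes\Phi$. Rational Khovanov homology is never zero, so each equality holds for the sum exactly when it holds for both factors. For a split union, apply the K\"unneth formula to $\Kh$ over $\Q$ and $\F$.
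\end{proof}

Over any field, the unreduced homology at $h=1$ has a basis indexed by the orientations of $D$ \cite{Lee,Tur,MTV}. Each basis element lies in the corresponding oriented resolution, with circles labelled by the idempotents $Y$ and $1-Y$. Reversing the orientation exchanges these labels. Let $\ell_r$ be the number of orientations with exactly $r$ negative crossings, counted up to overall reversal. It follows that over any field
\begin{equation}\label{eq:lee}
\dim H^r\bigl(\rC(D),d+\Phi\bigr)=\ell_r .
\end{equation}
A connected positive diagram has $\ell_0=1$, $\ell_1=0$ and $\ell_2=\ell(L)$.

\section{Reduced Khovanov homology of semi-adequate links}\label{sec:reduced}

In this section $D$ is connected and $0$-adequate, and coefficients are integers. For a nonempty finite set $e$, let $\Sigma_e$ be the complex spanned by the $[S]$ with $\varnothing\ne S\subseteq e$, with differential $\sum_x x\wedge{}$. The full cube, which includes $S=\varnothing$, is acyclic. So the homology of $\Sigma_e$ is $\Z$ in degree one.

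Level zero of $\rC(D)$ has a single generator. Level one consists of $\Z^{s-1}$ in degree zero and the subcomplex $\bigoplus_e\Sigma_e$, summed over the bundles. Lemma~\ref{lem:diagonal} now recovers Manikandan's result \cite{Man}:
\begin{equation}\label{eq:low}
H^*_0(D)=H^0_0(D)\cong\Z,\qquad H^*_1(D)=H^1_1(D)\cong\Z^\beta .
\end{equation}

We filter level two by $\rk S$. By Lemma~\ref{lem:ranktwo}, the associated graded complex is the direct sum of the following pieces.
\begin{itemize}
\item In rank zero, the group $\Z^{\binom{s-1}2}$.
\item In rank one, a complex $P_e$ for each bundle $e$. Its generators are $[S]\otimes C$, where $\varnothing\ne S\subseteq e$ and $C$ is the unique unmarked circle of $D_S$ labelled $1$. An edge map sends $C$ to $C'+C''$ if it splits $C$, and to $C$ otherwise.
\item In rank two, a complex $P_{efg}$ for each triangle, and a complex $P_{ef}$ for each pair of bundles not in a common triangle. The generators are the sets $[S]$ in these bundles with $\nu(S)=\rk S=2$. All unmarked labels are $X$.
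\end{itemize}

\subsection{The calculation at one and two bundles}
One lemma computes both $P_e$ and $P_{ef}$.

\begin{lemma}\label{lem:local}
Let a finite set $e$ be partitioned into $k\ge1$ nonempty classes, and let $\bar S$ be the set of classes meeting $S\subseteq e$. Let $S\mapsto M_S$ be a functor from nonempty subsets of $e$ to abelian groups, with natural exact sequences
\[
0\to N\to M_S\to\Z^{\bar S}\xrightarrow{\mathrm{sum}}\Z\to0,
\]
where $N$ is constant. Then $M=\bigoplus_S[S]\otimes M_S$ has homology $N$ in degree one, homology $\Z$ in degree two if $k\ge2$, and no other homology.
\end{lemma}

\begin{proof}
If $k=1$, then $M=\Sigma_e\otimes N$. Suppose $k\ge2$. The complex $\bigoplus_S[S]\otimes\Z^{\bar S}$ has a summand for each class $\gamma$. This summand is the tensor product of $\Sigma_\gamma$ with the full cube on the nonempty set $e\smallsetminus\gamma$, so it is acyclic. The quotient $M/(\Sigma_e\otimes N)$ is the kernel of a surjection from this acyclic complex onto $\Sigma_e$. Its homology is therefore $\Z$ in degree two, and the claim follows.
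\end{proof}

\begin{lemma}\label{lem:pieces}
The homology of the pieces is as follows, and vanishes in all other cases.
\begin{enumerate}
\item $H^1(P_e)\cong\Z^{s-2}$, and $H^2(P_e)\cong\Z$ if $|e|\ge2$.
\item $H^2(P_{ef})\cong\Z$, and $H^3(P_{ef})\cong\Z$ if $e$ and $f$ interlace.
\item $H^2(P_{efg})\cong\Z^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Orient $e=uv$, and let $M_S$ be free on the unmarked circles of $D_S$. Map $M_S$ to $\Z^S$ by sending the sector from $x$ to $x'$ to $x'-x$, and all other circles to zero. The image is the group of vectors with sum zero, even if one sector is marked. The kernel is spanned by the unmarked circles other than sectors and, if the mark is not on $u\cup v$, the sum of all sectors. It is constant of rank $s-2$. Apply Lemma~\ref{lem:local} with singleton classes.

(2) If $e$ and $f$ do not interlace, then $P_{ef}=\Sigma_e\otimes\Sigma_f$. Suppose they interlace at $u$. View $P_{ef}$ as a double complex, and first fix the nonempty set $S$ of crossings taken from $e$. By Lemma~\ref{lem:ranktwo}, the complex in the $f$-direction is the sum of the $\Sigma_{f\cap\gamma}$ over the gaps $\gamma$ of $S$ that meet $f$. Its homology lies in degree one. It is the group $M_S$ of functions $f\to\Z$ that are constant on each gap of $S$, and enlarging $S$ induces the inclusion.

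Partition $e$ according to the gaps of $f$. There are at least two classes. A function lies in $M_S$ exactly when it does not jump across any gap of $f$ that misses $S$. Recording its jumps gives a natural exact sequence $0\to\Z\to M_S\to\Z^{\bar S}\to\Z\to0$. Apply Lemma~\ref{lem:local} and raise degrees by one.

(3) By Lemma~\ref{lem:ranktwo}, $P_{efg}$ is spanned by all sets meeting at least two of the three bundles. It is a subcomplex of the acyclic full cube. The quotient consists of $[\varnothing]$ and $\Sigma_e\oplus\Sigma_f\oplus\Sigma_g$, and has homology $\Z^2$ in degree one.
\end{proof}

\subsection{The interlacement differential}
Let $e=uv$ be an oriented bundle with $|e|\ge2$. Cut its cyclic order to a linear order, making the cut at the mark if the mark lies on $u\cup v$. For $x<x'$, let $B(x,x')$ be the sector of $\{x,x'\}$ running from $x$ to $x'$. This sector is unmarked. Following \cite[Lemma~4.5]{Cheng}, put
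\[
z_e=\sum_{x<x'}[xx']\otimes B(x,x').
\]
This is a cycle in $P_e$, because for $x<x'<x''$ the split at $x'$ sends $B(x,x'')$ to $B(x,x')+B(x',x'')$.

\begin{lemma}\label{lem:signs}
If $e$ and $f$ interlace, there is an isomorphism $\lambda:H^3(P_{ef})\to\Z$ taking the components of $dz_e$ and $dz_f$ in $P_{ef}$ to $-1$ and $\varepsilon(e,f)$, respectively. In particular, $z_e$ generates $H^2(P_e)$.
\end{lemma}

\begin{proof}
Choose $x<x'$ in $e$ and $y,y'\in f$ in the cyclic order $x,y,x',y'$ on the common circle, oriented by $e$. For a chain $c$ of degree three in $P_{ef}$, let $\lambda(c)$ be the coefficient of $[xx'yy']$ in the differential of $c$ in the full cube on $e\cup f$. Thus
\[
\lambda[x'yy']=\lambda[xx'y']=1,\qquad\lambda[xyy']=\lambda[xx'y]=-1,
\]
and $\lambda$ vanishes on all other triples. These four triples are generators of $P_{ef}$, and the differential of the full cube squares to zero. So $\lambda$ vanishes on boundaries.

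The merge along a crossing of $f$ is nonzero on $[xx']\otimes B(x,x')$ exactly when that crossing ends on $B(x,x')$. This holds for $y$ and not for $y'$, so $\lambda(dz_e)=\lambda[yxx']=-1$.

Suppose $\varepsilon(e,f)=1$. If $y<y'$, then $x'$ ends on $B(y,y')$, and $\lambda(dz_f)=\lambda[x'yy']=1$. If $y'<y$, then $x$ ends on $B(y',y)$, and $\lambda(dz_f)=\lambda[xy'y]=1$. If $\varepsilon(e,f)=-1$, the roles of $x$ and $x'$ are exchanged, and both values become $-1$. Since $H^2(P_e)$ and $H^3(P_{ef})$ are infinite cyclic, the remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adequate}]
Let $n=s-1$, and let $q=\beta+n$ be the number of bundles. By Lemma~\ref{lem:pieces}, the first page of the spectral sequence in level two has two rows. The row in which degree equals rank is
\[
\Z^{\binom n2}\longrightarrow\Z^{q(n-1)}\longrightarrow\Z^{\binom q2-\tau},
\]
in degrees $0,1,2$. Its Euler characteristic is $\binom{\beta+1}2-\tau$. The other row lies in degrees $2,3$. By Lemma~\ref{lem:signs}, it is
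\[
\delta:\Z^{V(\I_D)}\longrightarrow\Z^{E(\I_D)},\qquad
(\delta c)(ef)=\varepsilon(e,f)c(f)-c(e).
\]
A higher differential would go from rank zero to rank two and land in degree one, where the page vanishes. Hence $H^3_2(D)\cong\coker\delta$, the group $H^2_2(D)$ maps onto $\ker\delta$, and $H^r_2(D)=0$ for $r>3$.

In a component of $\I_D$ with first Betti number $k$, orient the bundles so that the signs on a spanning tree are $1$. Eliminating the tree edges presents its cokernel as $\Z^k$ modulo one vector. The entries of this vector are $0$ at edges of sign $1$ and $\pm2$ at edges of sign $-1$. So the cokernel is $\Z^k$ if the component is orientable, and $\Z^{k-1}\oplus\Z/2$ otherwise. This gives $H^3_2(D)$.

By Lemma~\ref{lem:diagonal}, $H^r_2(D)=0$ for $r<2$, and $H^2_2(D)$ is free. The Euler characteristic of level two is $\binom{\beta+1}2-\tau+b_0-b_1$, which gives the rank of $H^2_2(D)$. Finally, $H^2_m(D)=0$ for $m\ne2$ by \eqref{eq:low} and Lemma~\ref{lem:diagonal}.
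\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Here $n_-=\omega=0$, and $\tau=0$ because Seifert graphs are bipartite. The integral homology in levels at most two is free, so the universal coefficient theorem gives these levels over $R$. By Lemma~\ref{lem:diagonal}, higher levels do not contribute to degree two.
\end{proof}

\begin{example}
Take three mutually exterior circles in the plane, and join each pair by two adjacent arcs. Inside each circle put a smaller one, joined to it by two arcs, one ending between the arcs of each outer bundle. This is the all-$0$ state of a $12$-crossing diagram with $\beta=\tau=1$, and $\I_D$ is a hexagon. If the hexagon were orientable, every two of the three outer circles would turn in opposite senses, which is impossible. So $\omega=1$, and the entire reduced homology in quantum grading $a+4$ is a single $\Z/2$.
\end{example}

\section{Unreduced homology and homological grading three}\label{sec:unreduced}

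\subsection{The unreduced calculation}
Write $\Phi_r:H^r_r(D)\to H^{r+1}_{r+1}(D)$ for the restriction of $\Phi$ to the top diagonal, with $\Phi_{-1}=0$.

\begin{lemma}\label{lem:ranks}
Let $D$ be connected and $0$-adequate. Over any field,
\[
\dim H^r_r(D)=\rank\Phi_{r-1}+\rank\Phi_r+\ell_r\qquad(r=0,1,2).
\]
\end{lemma}

\begin{proof}
Filter $(\rC(D),d+\Phi)$ by level. The first page is $H^*_*(D)$, the first differential is $\Phi$, and the $k$th differential raises degree by one and level by $k$. By \eqref{eq:low} and Lemma~\ref{lem:diagonal}, all classes of degree at most two lie on the top diagonal. Differentials with $k\ge2$ vanish on them, again by Lemma~\ref{lem:diagonal}. So the second page is final in these degrees, and \eqref{eq:lee} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unreduced}]
By \eqref{eq:low}, Theorem~\ref{thm:positive} and Lemma~\ref{lem:ranks}, over every field
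\begin{equation}\label{eq:ranks}
\Phi_0=0,\qquad\rank\Phi_1=\beta,\qquad\rank\Phi_2=\tbinom\beta2+b_0-\ell(L).
\end{equation}
For $r\le2$ we have $H^r_r(D;\F_p)=H^r_r(D;\Z)\otimes\F_p$. Also $H^{r+1}_{r+1}(D;\Z)\otimes\F_p$ injects into $H^{r+1}_{r+1}(D;\F_p)$. So the integral map $\Phi_r$, a map of free groups, has the same rank over $\Q$ and modulo every prime. Its image is therefore a direct summand, and the torsion subgroup of $\coker2\Phi_r$ is $(\Z/2)^{\rank\Phi_r}$.

Lemma~\ref{lem:cone} gives $\Kh^{2,a+3}\cong\coker2\Phi_1$ and $\Kh^{2,a+5}\cong\ker\Phi_2$, and no other group in homological grading two. With \eqref{eq:ranks}, this is the first formula. The same lemma gives an exact sequence
\[
0\to\coker2\Phi_2\to\Kh^3(L;\Z)\to\rKh^3(L;\Z),
\]
whose first term lands in quantum grading $a+5$. The last term is $H^3_2\oplus H^3_3$, which is free. This gives the torsion subgroup.
\end{proof}

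\subsection{Fibered positive links}
Put $T^r(D)=H^r_r(D;\F)$. To bound $T^3$ we use the choice of crossing from \cite[Lemma~2.3]{Cheng}, together with the unoriented sequence \eqref{eq:skein}.

\begin{proposition}\label{prop:three}
If $D$ is a connected positive diagram and $G'$ is a tree, then $\dim T^3(D)\le b_0-\eta(D)$.
\end{proposition}

\begin{proof}
We induct on the number of crossings.

\smallskip
\noindent\emph{Step 1: Choose a crossing.}
Since $T^0=\F$ and $T^1=0$, the K\"unneth formula and Lemma~\ref{lem:diagonal} show that $\dim T^3$ is additive under connected sum. So is the right side, and we may assume that $D$ is prime. If there is at most one bundle, the link is an unknot or a torus link $T(2,n)$. If there are two bundles with two crossings each, it is the trefoil. The claim holds in these cases, since $\rKh^3(T(2,n);\F)$ is zero for $n=1,2$ and one-dimensional for $n\ge3$.

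In the other cases, Lemma~\ref{lem:prime} shows that every bundle is a vertex of the connected graph $\I_D$. We must prove $\dim T^3(D)\le1$. Choose a vertex $e$ with $\I_D-e$ connected, and a neighbor $f$ of $e$. If $|e|=2$, let $x$ be either crossing of $e$. Otherwise choose $x\in e$ so that $e\smallsetminus x$ still interlaces $f$. Then $\I_{D-x}$ is connected, so $\dim T^3(D-x)\le1$. By \eqref{eq:skein}, it is enough to show that $T^2(D/x)=0$.

\smallskip
\noindent\emph{Step 2: Remove the loops.}
The loops of $D/x$ are the crossings $y\in e\smallsetminus x$. Let $D'$ be obtained by $0$-resolving all of them. Let $D'_y$ be the same diagram with $y$ given its $1$-resolution instead. Both are $0$-adequate. The reduced graph of $D'$ is a tree, and $\I_{D'}=\I_D-e$. So $T^0(D')$, $T^1(D')$, $T^2(D')$ have dimensions $1,0,1$.

Call $y$ \emph{linked} if $\{x,y\}$ interlaces another bundle. This holds exactly when $1$-resolving $y$ leaves the diagram connected, whether or not the other loops are present. Some $y$ is linked, because $e$ interlaces $f$. Let $k$ be the number of unlinked loops. Remove these by Lemma~\ref{lem:nugatory}. Then remove the linked loops by \eqref{eq:skein}, whose first term vanishes on the top diagonal by Lemma~\ref{lem:diagonal}. For any linked $y$, removed last, we get an injection
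\begin{equation}\label{eq:inject}
T^2(D/x)\hookrightarrow\ker\bigl(d_y:T^{2-k}(D')\to T^{2-k}(D'_y)\bigr).
\end{equation}
If $k=1$ or $k\ge3$, the source of $d_y$ is zero. If $k=2$, then $d_y$ takes the generator of level zero to the generator of level zero. This leaves $k=0$.

\smallskip
\noindent\emph{Step 3: Treat the case in which all loops are linked.}
Fix $y\in e\smallsetminus x$. We claim that some bundle $g\ne e$ contains a pair $\{w,w'\}$ that does not interlace $\{x,y\}$. Three pairwise interlacing bundles in a tree would lie on pairwise opposite sides of one circle, so $\I_D$ has no triangles. If there are at least three bundles, then $\I_D-e$ has an edge, and one of its ends serves as $g$. If $e,f$ are the only bundles and $|f|\ge3$, take $g=f$. Otherwise $|f|=2$ and $|e|\ge3$. Then $e\smallsetminus x$ meets both gaps of $f$, so some loop is unlinked, contrary to $k=0$. This proves the claim.

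By Lemma~\ref{lem:cone}, we may put the mark next to $w$. In both $D'$ and $D'_y$ the crossings $w,w'$ are parallel, and exactly one of their two sectors is unmarked. Call it $B$, and let $\mu$ be the coefficient of $[ww']\otimes B$. As in \cite[Lemma~4.5]{Cheng}, $\mu$ vanishes on boundaries: both incoming maps split the marked circle and label $B$ by $X$.

The proof of Theorem~\ref{thm:adequate} gives a cycle $z$ for $D'$ whose component in $P_g$ is homologous to $z_g$. Then $\mu(z)=1$, so $z$ generates $T^2(D')$. At the resolution $\{w,w'\}$ the map $d_y$ is a split, so $\mu\circ d_y=\mu$. Hence $d_yz$ is nonzero in homology, and \eqref{eq:inject} gives $T^2(D/x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The diagram is connected, $\beta=0$ and $b_0=p(L)$. The group $H^3_3(D;\Z)$ is free. By \eqref{eq:ranks}, Proposition~\ref{prop:three} and Lemma~\ref{lem:hopf},
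\[
b_0-\ell(L)\le\rank H^3_3(D;\Z)\le b_0-\eta(D)\le b_0-\ell(L).
\]
The only other group in degree three is $H^3_2(D;\Z)$, given by Theorem~\ref{thm:positive}.
\end{proof}

\section{Torsion for homogeneously adequate links}\label{sec:torsion}

In this section all complexes have coefficients in $\F$. We begin with the $0$-adequate case.

\begin{corollary}\label{cor:zero}
Let $D$ be connected and $0$-adequate, and suppose that $\Phi$ vanishes on its top diagonal. Then $G'$ is a tree, every bundle has at most two crossings, and no two bundles interlace.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:ranks} gives $\dim T^r(D)=\ell_r$ for $r\le2$. So $\ell_0=1$, and $D$ has a positive orientation. Then $\beta=\ell_1=0$. Finally, $b_0=\ell_2\le\eta(D)$ by Theorem~\ref{thm:positive} and Lemma~\ref{lem:hopf}.
\end{proof}

\subsection{A quotient that detects the top diagonal}
Given a state of a marked diagram, let $U$ be the vector space on the variables $X_v$ of its circles, modulo $X_*$. Over $\F$, the reduced algebra of the state is the exterior algebra $\Lambda U$. For a set $S$ of crossings, let $U_S\subseteq U$ be spanned by the sums $X_u+X_v$, where a crossing of $S$ joins $u$ to $v$. Its dimension is the rank of $S$ in the state graph.

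Apply this to the all-$0$ state of an arbitrary diagram $D$. Each circle of $D_S$ belongs to one component of the spanning subgraph with edge set $S$. Sending its variable to that of any vertex of this component defines a surjective algebra map
\[
\pi_S:\rA(D_S)\longrightarrow Q_S=\Lambda(U/U_S).
\]
Let $J_S=\ker\pi_S$. A merge at $x$ commutes with the projection $Q_S\to Q_{S\cup x}$. A split at $x$ lands in $J_{S\cup x}$, because the two new circles belong to the same component. So the $J_S$ form a bigraded subcomplex $J(D)$. In the quotient $Q(D)=\bigoplus_SQ_S$, an edge map is the projection for a merge and zero for a split.

\begin{lemma}\label{lem:quotient}
If $D$ is connected, then $\pi:\rC(D)\to Q(D)$ is injective on the top diagonal of homology.
\end{lemma}

\begin{proof}
It suffices to show that $J(D)$ has no homology with $m\ge r$. We repeat the induction of Lemma~\ref{lem:diagonal}. If $s=1$, then $J_S$ is spanned by the monomials other than $1$. For these, $t\le k(S)-2$, so the first inequality in \eqref{eq:onecircle} is strict.

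Otherwise choose a crossing $x$ that is not a loop. The sets containing $x$ give the subcomplex $J(D/x)$, with degree and level raised by one. The quotient is $J(D-x)$. If $D-x$ is connected, induction applies.

Suppose $D-x$ is disconnected, and let $W=X'+X''$ be the sum of the variables of the two strands at $x$. For $x\notin S$, this is a nonzero linear form in both exterior algebras $\rA(D_S)$ and $Q_S$. So both are free over $\F[W]/(W^2)$, and $\pi_S$ splits as a map of modules over this local ring. It follows that $J_S$ is free and $J_S/WJ_S=J_{S\cup x}$. Thus $d_x:J(D-x)\to J(D/x)$ is surjective, with kernel $WJ(D-x)\cong J(D/x)$. This isomorphism preserves degree and level, as in Lemma~\ref{lem:nugatory}. So $J(D)$ and $J(D/x)$ have the same bigraded homology, which completes the induction.
\end{proof}

\subsection{Embedding the top diagonal of a zone}
Let $\sigma$ be a homogeneously adequate state of a connected diagram $D$. Resolve only the crossings of type $1$, according to $\sigma$. Following \cite{Kin}, we call the connected components of the resulting diagram the \emph{$0$-zones}. Each is a connected $0$-adequate diagram. In degree zero, the first assertion below is a reduced form of Kindred's theorem, and the element $\psi$ in the proof is one of his traces.

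\begin{proposition}\label{prop:zone}
Let $Z$ be a $0$-zone containing the mark. There is a chain map $\iota:\rC(Z)\to\rC(D)$ that is injective on the top diagonal of $Z$. If $z$ is a class on this diagonal and $\Phi z\ne0$, then $\Phi\iota z\ne0$.
\end{proposition}

\begin{proof}
We construct chain maps $\iota$ and $\Pi:\rC(D)\to Q(Z)$ such that
\begin{equation}\label{eq:retract}
\Pi\iota=\pi,\qquad\Pi\Phi\iota=\pi\Phi .
\end{equation}
Since $\Phi$ preserves the top diagonal of $Z$, both claims then follow from Lemma~\ref{lem:quotient}.

Let $E$ be the set of crossings of $Z$, let $E'$ consist of the other crossings of type $0$, and let $E''$ consist of those of type $1$. By homogeneity, each is a union of blocks of $G_\sigma$. Rank is additive over blocks, so the space $U$ of the state $\sigma$ splits as
\begin{equation}\label{eq:split}
U=U_E\oplus U_{E'}\oplus U_{E''}.
\end{equation}
Since $Z$ is connected and marked, $U_E$ is spanned by the variables of the circles of $Z$. So the terms of $Q(Z)$ are $Q_S=\Lambda(U_E/U_S)$. For $S\subseteq E$, let $\sigma(S)$ be the state obtained from $\sigma$ by changing $S$ to type $1$. Its reduced algebra is $\rA(Z_S)\otimes A'$, where $A'$ is the algebra of the circles outside $Z$.

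\smallskip
\noindent\emph{Step 1: The map $\iota$.}
Let $\psi\in A'$ generate the top exterior power of $U_{E'}$, and put $\iota(c)=c\otimes\psi$. This commutes with the edge maps at $E$. By adequacy, a crossing of $E'$ joins distinct circles $u,v$. Its edge map is a merge, which kills $\psi$ because $X_u+X_v$ divides $\psi$. The crossings of $E''$ are already $1$-resolved. So $\iota$ is a chain map.

\smallskip
\noindent\emph{Step 2: The map $\Pi$.}
Let $\Pi$ vanish on every state not of the form $\sigma(S)$. On $\sigma(S)$, let it be the composite
\[
\rA(Z_S)\otimes A'\xrightarrow{\pi_S\otimes1}\Lambda(U/U_S)\to
\Lambda\bigl(U/(U_S\oplus U_{E''})\bigr)=Q_S\otimes\Lambda U_{E'}\to Q_S.
\]
The equality uses \eqref{eq:split}, and the last map takes the coefficient of $\psi$. A merge at $E$ commutes with the natural projections, and a split at $E$ is killed by the first map. So $\Pi$ commutes with the edge maps at $E$.

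Every other edge entering $\sigma(S)$ changes a crossing of $E''$, which joins circles $u,v$ of $\sigma$. Adequacy gives $u\ne v$, and by homogeneity no path of type-$0$ edges joins them. Hence the two strands at this crossing lie on different circles of $\sigma(S)$. The incoming map is therefore a split. Its image in $\Lambda(U/U_S)$ consists of multiples of $X_u+X_v\in U_{E''}$, which $\Pi$ kills. So $\Pi$ is a chain map.

\smallskip
\noindent\emph{Step 3: The identities.}
The equality $\Pi\iota=\pi$ holds by construction. The terms of $\Phi(c\otimes\psi)$ at crossings of $E$ add up to $(\Phi c)\otimes\psi$. The terms at crossings of $E'$ lie in states on which $\Pi$ vanishes. This proves \eqref{eq:retract}.
\end{proof}

\subsection{Torsion}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
The unknot and the Hopf links have torsion-free homology, so Lemma~\ref{lem:criterion} gives one direction.

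Conversely, suppose that $\Kh(L;\Z)$ has no $2$-torsion. By duality, the same holds for the mirror of $L$. Let $\sigma$ be a homogeneously adequate state of a diagram $D$ of $L$. The factors of a diagrammatic connected sum or split union inherit such states. By Lemma~\ref{lem:criterion}, we may assume that $D$ is connected and prime. We may also assume that it has at least two crossings, since otherwise $L$ is the unknot.

By Lemma~\ref{lem:criterion}, $\Phi=0$ on $\rKh(L;\F)$ for every mark. Proposition~\ref{prop:zone} then shows that Corollary~\ref{cor:zero} applies to every $0$-zone. Passing to the mirror gives the same conclusion for the crossings of type $1$. Hence every block of $G_\sigma$ is a single bundle, $G'_\sigma$ is a tree, and bundles of the same type never interlace.

Fix a circle $u$ of $\sigma$. Interlacing bundles at $u$ lie on opposite sides and have opposite types. By Lemma~\ref{lem:prime}, two arcs at $u$ therefore lie on the same side exactly when they have the same type. At each arc, $u$ passes from an overstrand to an understrand or the reverse. Changing either the side or the type of the arc exchanges these two possibilities. So the same one occurs at all arcs on $u$, and every edge of $D$ along $u$ joins an undercrossing to an overcrossing. Thus $D$ is alternating.

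A prime diagram with at least two crossings has no nugatory crossing, and an alternating diagram without nugatory crossings is $0$-adequate \cite{LT}. Now apply Corollary~\ref{cor:zero} to the all-$0$ state of $D$ itself. By Lemma~\ref{lem:prime}, this state has only one bundle. That bundle has two crossings, so $L$ is a Hopf link.
\end{proof}

\begin{example}\label{ex:braid}
The closure of the homogeneous braid $(\sigma_1\sigma_2\sigma_3^{-1}\sigma_4^{-1})^3$ is a knot. Each of its two constant states has exactly six loops, and these interlace in the pattern of a hexagon. By Bae--Morton \cite{BM}, the coefficient of the Jones polynomial in the corresponding extreme degree is, up to sign, the alternating count of the sets of pairwise noninterlacing loops. Here this count is $1-6+9-2=2$ at both ends. A semi-adequate knot has an extreme coefficient equal to $\pm1$ \cite{LT}. So this knot is covered by Theorem~\ref{thm:torsion} but is not semi-adequate.
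\end{example}

\end{document}
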